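\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}

\title{\Large Simple Near-Optimal Four-Cycle Counting in Two Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider estimating the number $T$ of four-cycles in a graph whose $m$ edges arrive in arbitrary order.
L\"uderssen, Neumann and Peng showed that three passes and $\tO(m/\sqrt{T})$ space suffice for a $(1\pm\eps)$-approximation.
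We give a short, self-contained proof of their theorem, with an algorithm that needs only two passes.
The algorithm computes one signed sum over sampled four-cycles and never tests whether anything is heavy.
\end{abstract}

\section{Introduction}

Counting the copies of a small pattern in a large graph is a basic task in network analysis. In the \emph{graph streaming model}, an algorithm must do this by reading the edge list a few times, in an order it does not control, while remembering only a small part of it. There are two standard versions of the task. \emph{Detection} asks to tell graphs with no copy of the pattern from graphs with many, and \emph{counting} asks for the number of copies up to a factor $1\pm\eps$.

This paper is about four-cycles. For graphs with $m$ edges and $T$ four-cycles, McGregor and Vorotnikova~\cite{MV20} gave a three-pass counting algorithm with space\footnote{The notation $\tO(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$, where $n$ is the number of nodes.} $\tO(m/T^{1/4})$ and proved a lower bound of $\Omega(m/\sqrt T)$ for any constant number of passes. Vorotnikova~\cite{Vor20} reduced the space to $\tO(m/T^{1/3})$. L\"uderssen, Neumann and Peng~\cite{LNP26a} then closed the gap with a three-pass algorithm using space $\tO(m/\sqrt T)$. Their proof is long, and they describe the algorithm as too complicated to implement in practice~\cite{LNP26b}.

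\paragraph{Our contributions.}
We give a short proof of the main theorem of~\cite{LNP26a} and save one pass. As in that work, the algorithm is given a lower bound $T_0$ on $T$.

\begin{theorem}\label{thm:main}
There is a two-pass algorithm that, given $\eps\in(0,1)$, a number $T_0$ with $1\le T_0\le T$, and a graph as an arbitrary-order edge stream, returns a $(1\pm\eps)$-approximation of $T$ with high probability. It uses $O(\eps^{-2}\log^9 n\cdot m/\sqrt{T_0})$ words of space, which is $\tO(m/\sqrt T)$ when $T_0=\Omega(T)$.
\end{theorem}

With the assumption $T_0=\Omega(T)$ made in~\cite{LNP26a}, this contains their Theorem~1.1. The edge order may differ between the passes, and $m$ need not be known. The second pass cannot be removed, since one-pass detection needs $\Omega(m)$ space for $T=O(m^{1/3})$~\cite{KMPV19}. To our knowledge, the space bound was not previously known for counting in two passes on general graphs.

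\paragraph{Technical contributions.}
From~\cite{LNP26a} we keep the way of sampling: nodes are sampled at unequal rates, three edges of a cycle are stored, and the fourth is found in the second pass. The new part is the estimator. We write the \emph{exact} number of four-cycles as a sum of polylogarithmically many random signed terms. The algorithm adds up the terms that it can compute from its sample, and the remaining terms nearly cancel because of their random signs.

As a result, we need none of the configurations, heaviness thresholds, random shifts or nested oracles of~\cite{LNP26a}, and no structural lemma about heavy edges. The error analysis consists of one second-moment bound and two applications of it.

\paragraph{Other related work.}
The authors of~\cite{LNP26a} also gave a two-pass algorithm with space $\tO(\kappa m/\sqrt T)$ for graphs of degeneracy $\kappa$~\cite{LNP26b}. Sampling nodes at several rates appears in triangle counting~\cite{KP17} and in reductions from approximate counting to detection~\cite{DLM22,CEV25}.

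Several of our ingredients are classical. Expanding a product into mixed differences between levels and keeping only some of the terms is the idea of sparse grids~\cite{Smo63,GSZ92} and of multi-index Monte Carlo~\cite{HNT16}. Geometric levels obtained by hashing go back to Flajolet and Martin~\cite{FM85}. The orthogonality of products of mean-zero variables is familiar from $U$-statistics~\cite{Hoe48} and from sketches with random signs~\cite{AMS99,MMPS11}. Treating node pairs with many common neighbors separately, as we do in Lemma~\ref{lem:adjacent}, is also a theme of~\cite{MV20,Vor20,LNP26a}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea informally. Section~\ref{sec:counting} contains the algorithm and the complete proof.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple undirected graph with $V=\{1,\dots,n\}$, $m$ edges and $T$ four-cycles. The stream is fixed independently of the algorithm's random choices, and a word has $O(\log n)$ bits. A four-cycle is determined by two opposite edges, taken in either order, up to two choices, so $T\le m^2\le n^4$.

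We number the \emph{positions} of a four-cycle $1,2,3,4$ and read these indices modulo~$4$. \emph{Side} $i$ is the pair of positions $(i,i+1)$. Sides $i$ and $i+2$ are \emph{opposite}, and sides $i-1$ and $i$ \emph{meet} at position~$i$. Let $\CC$ be the set of tuples $(v_1,v_2,v_3,v_4)$ of distinct nodes with $\{v_i,v_{i+1}\}\in E$ for all $i$. We will estimate $N:=|\CC|=8T$.

For distinct nodes $a,c$, let $\Gamma(a,c)$ be the set of their common neighbors, and let $w(a,c)=|\Gamma(a,c)|$. This is the \emph{onion width} of~\cite{LNP26a}. Choosing first $(v_1,v_3)$ and then $(v_2,v_4)$ gives
\begin{equation}\label{eq:onions}
N=\sum_{(a,c)} w(a,c)\bigl(w(a,c)-1\bigr),
\end{equation}
where the sum is over ordered pairs of distinct nodes.

\section{Sampling Paradigms and Technical Overview}\label{sec:overview}

This section is only motivation; the proof does not rely on it.

\subsection{The Previous Approach Based on Node Sampling}

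Suppose that the node at position $i$ is sampled with probability $2^{-k_i}$, and let $2^L$ be slightly smaller than $\sqrt T$. We can afford to store the sampled edges on side $i$ if $k_i+k_{i+1}\ge L$. If three sides are affordable, a second pass finds all sampled cycles.

No single vector $k$ works for all graphs. In the onion $K_{2,\sqrt T}$ with its two hubs at positions $1$ and $3$, we must keep both hubs, which calls for $k=(0,L,0,L)$. If all cycles share an edge on side~$1$, we need $k=(0,0,L,L)$. The algorithm of~\cite{LNP26a} therefore tries many vectors and assigns a suitable one to almost every cycle. Finding this assignment, and recognizing it within the space bound, takes up most of their proof.

\subsection{Our Approach Based on Signed Weights}

We avoid making any assignment. Take nested node samples of rates $1,\frac12,\dots,2^{-L}$, and let $Z^j(v)$ be $2^j$ if $v$ is in the sample of rate $2^{-j}$ and $0$ otherwise. Then
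\[
1=Z^0(v)=\bigl(Z^0(v)-Z^1(v)\bigr)+\dots+\bigl(Z^{L-1}(v)-Z^L(v)\bigr)+Z^L(v).
\]
The $j$-th summand, counting from $0$, vanishes outside the sample of rate $2^{-j}$, and every summand but the last has mean zero. Multiplying this identity over the four positions and summing over $\CC$ gives $N=\sum_k X_k$, where $X_k$ involves only the cycles sampled at the rates~$k$.

We compute every $X_k$ that has three affordable sides and drop the others. If two opposite sides are unaffordable, then $X_k$ has mean zero and variance at most $4^LN$, which is much less than $N^2$. If two unaffordable sides meet, the three positions on them have mean-zero weights. Summing over the rate of the fourth position turns its weight back into~$1$, and identity~\eqref{eq:onions} controls what remains.

\section{Counting}\label{sec:counting}

We describe an estimator in Section~\ref{sec:algorithm}, bound its error in Section~\ref{sec:error}, and choose its parameter, an integer $L\ge 0$, in Section~\ref{sec:proof}.

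\subsection{Algorithm Description}\label{sec:algorithm}

\paragraph{Levels and weights.}
Draw $h_1,\dots,h_4\colon V\to\{0,1\}^L$ independently from a pairwise independent family with uniform values. Each takes $O(L+\log n)$ bits to store. The \emph{level} $\lambda_i(v)\in\{0,\dots,L\}$ is the number of leading zeros of $h_i(v)$, so $\IP[\lambda_i(v)\ge j]=2^{-j}$ for $0\le j\le L$. For such $j$, define the \emph{weight}
\[
D_i^j(v)=
\begin{cases}
0 & \text{if } \lambda_i(v)<j,\\
2^j & \text{if } \lambda_i(v)=j,\\
-2^j & \text{if } \lambda_i(v)>j.
\end{cases}
\]

\begin{observation}\label{obs:weights}
For every position $i$ and node $v$:
\begin{enumerate}
\item[(a)] $\sum_{j=0}^L D_i^j(v)=1$ for every outcome of $h_i$.
\item[(b)] If $j<L$, then $\IE[D_i^j(v)]=0$, \ $\IE|D_i^j(v)|=1$ and $\IE[D_i^j(v)^2]=2^j$.
\end{enumerate}
\end{observation}
\begin{proof}
If $\lambda_i(v)=r$, the sum in (a) is $2^r-(1+2+\dots+2^{r-1})=1$. For $j<L$, the values $2^j$ and $-2^j$ each occur with probability $2^{-j-1}$, which gives (b).
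\end{proof}

\paragraph{The estimator.}
For $k=(k_1,\dots,k_4)\in\{0,\dots,L\}^4$, let
\[
X_k=\sum_{(v_1,\dots,v_4)\in\CC}\ \prod_{i=1}^4 D_i^{k_i}(v_i).
\]
Observation~\ref{obs:weights}(a) gives the exact identity $\sum_k X_k=N$. Call side $i$ of $k$ \emph{low} if $k_i+k_{i+1}<L$, and let $\CK$ be the set of vectors with at most one low side. Our estimator is
\[
\widehat N=\sum_{k\in\CK}X_k.
\]
For $k\in\CK$, let $s(k)$ be the low side of $k$ if there is one, and side $1$ otherwise. Algorithm~\ref{alg:count} evaluates the estimator.

\begin{algorithm}[ht]
\caption{Signed Node Sampling for Four-Cycle Counting}\label{alg:count}
\begin{algorithmic}[1]
\State Draw $h_1,\dots,h_4$; set $F\gets\emptyset$ and $S\gets0$
\State \textbf{Pass 1:} Add $\{u,v\}$ to $F$ if $\lambda_i(u)+\lambda_{i+1}(v)\ge L$ or $\lambda_i(v)+\lambda_{i+1}(u)\ge L$ for some $i$
\State \textbf{Pass 2:}
\For{each arriving edge $e$ and each $k\in\CK$}
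  \For{each $(v_1,\dots,v_4)\in\CC$ with $e$ on side $s(k)$ and its other three edges in $F$}
    \State $S\gets S+\prod_{i=1}^4D_i^{k_i}(v_i)$
  \EndFor
\EndFor
\State \Return $S/8$
\end{algorithmic}
\end{algorithm}

The inner loop only enumerates the three-edge paths in $F$ between the endpoints of $e$, and no cycle is stored.

\begin{lemma}\label{lem:algorithm}
Algorithm~\ref{alg:count} returns $\widehat N/8$. Each edge enters $F$ with probability at most $\rho:=8(L+1)2^{-L}$.
\end{lemma}
\begin{proof}
Fix $k\in\CK$ and a tuple in $\CC$ whose contribution to $X_k$ is nonzero. Then $\lambda_i(v_i)\ge k_i$ for all $i$. On each side $i\ne s(k)$ we get $\lambda_i(v_i)+\lambda_{i+1}(v_{i+1})\ge k_i+k_{i+1}\ge L$, so the edge on that side is in $F$. The contribution is therefore added exactly once, when the edge on side $s(k)$ arrives. Nothing else changes $S$.

If $\lambda_i(u)+\lambda_{i+1}(v)\ge L$, then $\lambda_i(u)\ge j$ and $\lambda_{i+1}(v)\ge L-j$ for some $j\in\{0,\dots,L\}$. For fixed $i$ and $j$ this has probability $2^{-L}$. Take a union bound over $i$, $j$ and the two orientations of the edge.
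\end{proof}

\subsection{Bounding the Error}\label{sec:error}

Assume $N>0$, and define $\delta>0$ by $2^L=\delta^2\sqrt N$. This subsection proves the following bound.

\begin{proposition}\label{prop:error}
$\IE|\widehat N-N|\le(8L^3\delta+3L^4\delta^2)\,N$.
\end{proposition}

We use three lemmas. The first is a general second-moment bound. The other two apply it to vectors with two low sides, which are either opposite or meet at a position. Both positions $i$ of a low side have $k_i<L$, so Observation~\ref{obs:weights}(b) applies to them.

\begin{lemma}\label{lem:orth}
Let $I$ be a set of positions, let $k_i<L$ for all $i\in I$, and let $f\colon V^I\to\mathbb R$ be a fixed function. Then
\[
\IE\Bigl|\sum_{x\in V^I}f(x)\prod_{i\in I}D_i^{k_i}(x_i)\Bigr|
\le\Bigl(2^{\sum_{i\in I}k_i}\sum_{x\in V^I}f(x)^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $P_x=\prod_{i\in I}D_i^{k_i}(x_i)$. The hash functions are independent of each other, so
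\[
\IE[P_xP_y]=\prod_{i\in I}\IE\bigl[D_i^{k_i}(x_i)\,D_i^{k_i}(y_i)\bigr].
\]
By pairwise independence and Observation~\ref{obs:weights}(b), the $i$-th factor is $0$ if $x_i\ne y_i$ and $2^{k_i}$ otherwise. Hence $Q=\sum_xf(x)P_x$ satisfies $\IE[Q^2]=2^{\sum_i k_i}\sum_xf(x)^2$, and $\IE|Q|\le\IE[Q^2]^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:opposite}
If two opposite sides of $k$ are low, then $\IE|X_k|\le\delta^2N$.
\end{lemma}
\begin{proof}
The two sides cover all four positions, so every $k_i$ is less than $L$ and $\sum_ik_i<2L$. Lemma~\ref{lem:orth}, with $f$ the indicator function of $\CC$, gives $\IE|X_k|\le2^L\sqrt N=\delta^2N$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Fix a position $i$ and values $k_{i-1},k_i,k_{i+1}$ for which both sides meeting at $i$ are low. Let $Y=\sum_{k_{i+2}=0}^LX_k$. Then $\IE|Y|\le2\delta N$.
\end{lemma}
\begin{proof}
By rotational symmetry we may take $i=2$, so that $k_1+2k_2+k_3<2L$. The weights at position $4$ sum to $1$ by Observation~\ref{obs:weights}(a). Given $v_1=a$, $v_3=c$ and $v_2=b\in\Gamma(a,c)$, there are $w-1$ choices for $v_4$, where $w$ abbreviates $w(a,c)$. Thus
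\[
Y=\sum_{(a,c):\,w\ge2}(w-1)\,D_1^{k_1}(a)\,D_3^{k_3}(c)\sum_{b\in\Gamma(a,c)}D_2^{k_2}(b).
\]
Put $\tau=2^{k_2}/\delta^2$ and write $Y=Y_{\le}+Y_{>}$, according to whether $w\le\tau$ or $w>\tau$.

For $Y_\le$ we apply Lemma~\ref{lem:orth} with $I=\{1,2,3\}$. Each pair $(a,c)$ contributes $w$ coefficients equal to $w-1$. By~\eqref{eq:onions}, the squares of all coefficients sum to at most $\tau N$. Therefore
\[
\IE|Y_\le|\le\bigl(2^{k_1+k_2+k_3}\,\tau N\bigr)^{1/2}\le\bigl(4^LN/\delta^2\bigr)^{1/2}=\delta N.
\]

For $Y_>$ we bound each pair separately. The three random factors of its term depend on different hash functions, so they are independent. The first two have expected absolute value $1$. By Lemma~\ref{lem:orth} with $I=\{2\}$, the sum over $b$ has expected absolute value at most $(2^{k_2}w)^{1/2}=\delta(\tau w)^{1/2}\le\delta w$. By~\eqref{eq:onions} again,
\[
\IE|Y_>|\le\sum_{(a,c):\,w>\tau}(w-1)\,\delta w\le\delta N.\qedhere
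\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Let $\beta(k)=1$ if $k$ has at least two low sides, and $\beta(k)=0$ otherwise. Let $\gamma(k)\in\{0,\dots,4\}$ be the number of positions at which two low sides of $k$ meet. Then
\[
N-\widehat N=\sum_k\beta(k)X_k=\sum_k\gamma(k)X_k+\sum_k\bigl(\beta(k)-\gamma(k)\bigr)X_k.
\]
The first sum on the right equals $\sum_{i}\sum_k X_k$, with $k$ restricted to vectors whose two sides at position $i$ are low. This restriction forces $k_{i-1},k_i,k_{i+1}<L$ and leaves $k_{i+2}$ free. So the first sum splits into at most $4L^3$ sums $Y$ as in Lemma~\ref{lem:adjacent}, and its expected absolute value is at most $8L^3\delta N$.

If $k$ has no two opposite low sides, then it has either at most one low side, or exactly two that meet. In both cases $\beta(k)=\gamma(k)$. At most $L^4$ vectors do have two opposite low sides, and they satisfy $|\beta(k)-\gamma(k)|\le3$. By Lemma~\ref{lem:opposite}, the second sum has expected absolute value at most $3L^4\delta^2N$.
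\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L$ be the largest nonnegative integer with
\[
L^6\,2^L\le(\eps/100)^2\sqrt{T_0}.
\]
The value $0$ always qualifies. Since $2^L\le\sqrt{T_0}\le n^2$, we have $L=O(\log n)$.

\paragraph{Accuracy.}
As $T_0\le N$, the choice of $L$ gives $L^3\delta\le\eps/100$. Proposition~\ref{prop:error} yields
\[
\IE|\widehat N-N|\le\bigl(8(\eps/100)+3(\eps/100)^2\bigr)N\le\eps N/10.
\]
By Markov's inequality and Lemma~\ref{lem:algorithm}, Algorithm~\ref{alg:count} returns a value in $[(1-\eps)T,(1+\eps)T]$ with probability at least $9/10$.

\paragraph{Space.}
The hash functions, the loop variables and the integer $S$, whose absolute value is polynomial in $n$, fit in $O(1)$ words. It remains to bound $|F|$. The maximality of $L$ gives $(L+1)^62^{L+1}>(\eps/100)^2\sqrt{T_0}$, and hence
\[
\rho=8(L+1)2^{-L}=O\bigl(\eps^{-2}\log^7n/\sqrt{T_0}\bigr).
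\]
To enforce a space bound without knowing $m$, put $H=1+2\ln n$. We stop the run, and let it report $0$, if for some $t$ it holds more than $10\rho Ht$ edges after the first $t$ edges of Pass~1. Let $\xi_j$ indicate that the $j$-th edge passes the test for entering $F$. Stopping at time $t$ implies
\[
\sum_{j=1}^m\frac{\xi_j}{j}\ge\frac1t\sum_{j=1}^t\xi_j>10\rho H.
\]
The left side has expectation at most $\rho(1+\ln m)\le\rho H$, so the run is stopped with probability at most $1/10$. Since $\rho m\ge m/\sqrt{T_0}\ge1$, a run always uses $O(\rho Hm)$ words.

\paragraph{Amplification.}
Each run is completed and accurate with probability at least $4/5$. We execute $\Theta(\log n)$ independent runs during the same two passes and return the median of their answers. By a Chernoff bound, the median is a $(1\pm\eps)$-approximation of $T$ with probability $1-n^{-c}$, for any desired constant $c$. The total space is $O(\rho Hm\log n)=O(\eps^{-2}\log^9n\cdot m/\sqrt{T_0})$ words. \qed

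\medskip
If $G$ has no four-cycle, every $X_k$ is an empty sum and the output is $0$. Taking $\eps=1/2$ therefore also recovers the two-pass detection result of~\cite[Theorem~5.1]{LNP26a}.

\end{document}
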